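\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{Deterministic Constructions at the Generalized Singleton Bound\\ for All List Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
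We construct $n$ evaluation points, in deterministic time $n^{O(\log n)}$ and
in any fixed characteristic, whose Reed--Solomon codes come within
$\log_2\min\{L,n\}$ errors of the generalized Singleton bound, for every
dimension and every list size $L$ at once. These codes have list size
$O(1/\eta)$ at every gap $\eta\ge 2\log_2 n/n$ from capacity. For gaps
$\eta\ge n^{-1+\delta}$, with $\delta>0$ fixed, polynomial time suffices.

We then remove the loss by changing $O(\log n)$ rows of the generator matrix.
This gives a deterministic quasipolynomial-time construction of linear codes
that attain the generalized Singleton bound exactly for all list sizes. Their
duals are MDS$(\ell)$ for every $\ell$. A quasipolynomial-time construction was
known for $\ell=3$ (Chatterjee, Ghosh, Guo, Gurjar, Raj and Zhang, 2026),
whereas the known constructions for all orders take exponential time.
\end{abstract}

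\section{Introduction}

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a tuple of distinct elements of a
field. The Reed--Solomon (RS) code $\RS_k(\alpha)$ consists of the vectors
$(f(\alpha_1),\dots,f(\alpha_n))$ with $\deg f<k$. Its rate is $R=k/n$. Its
minimum distance is optimal for every $\alpha$, but its behavior under list
decoding depends on $\alpha$.

\paragraph*{The generalized Singleton bound}
A code of length $n$ is \emph{average-radius $(\rho,L)$ list-decodable} if any
$L+1$ distinct codewords have average Hamming distance more than $\rho n$ from
any word. In that case no ball of radius $\rho n$ contains more than $L$
codewords. Up to rounding and mild conditions on the parameters, a linear code
cannot do better than $\rho=\frac{L}{L+1}(1-R)$ \cite{ST23,Rot22}. We say that
a code \emph{attains the generalized Singleton bound at $L$} if it is
average-radius $(\rho,L)$ list-decodable for this $\rho$.

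Brakensiek, Gopi and Makam \cite{BGM24} proved that RS codes with generic
evaluation points attain the bound at every $L$. At constant rate this requires
exponentially large fields, already for $L\le2$ \cite{BDG24}. Random RS codes
over much smaller fields approach the bound \cite{GZ23,AGL24}.

\paragraph*{Deterministic constructions}
The constructions of \cite{ST23,Rot22,BDG24} attain the bound exactly. At
constant rate they take exponential time and use doubly exponential fields.
Chatterjee, Ghosh, Guo, Gurjar, Raj and Zhang \cite{CGG26} used isolation for
matroid intersection to obtain two quasipolynomial-time constructions of RS
codes. The first has radius $1-\varepsilon$, list size $O(1/\varepsilon)$ and
rate $\Omega(\varepsilon/(1+\log(1/\varepsilon)))$. The second attains the
bound at $L=2$.

For a fixed gap $\eta>0$, Alrabiah, Goyal and Guruswami \cite{AGG26} construct
RS codes with radius $1-R-\eta$ and list size $O(1/\eta)$ in time
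$n^{O_\eta(1)}$. As noted in \cite{YZ26}, their extension degree is at least
doubly exponential in $1/\eta$. Yuan and Zhu \cite{YZ26} obtain such codes over
prime fields of linear size, again for fixed $\eta$. Over prime fields, every
evaluation set reaches capacity with polynomial list size \cite{BCPZZ26,Jer26}.

The constructions above that are both efficient and close to the bound concern
bounded list sizes. We ask for a single code that is good at all list sizes, as
a generic code is.

\subsection{Main Results}

Throughout, $n\ge2$, logarithms are to base two, and the characteristic $p$ is
an arbitrary fixed prime. For positive integers $g$ and $r$, put
\[
 \sigma_g(r)=\max\Bigl\{t\ge0:\ \sum_{j=0}^{g}\binom tj\le r\Bigr\}.
\]
This function is nondecreasing in $r$, vanishes only at $r=1$, and satisfies
\begin{equation}\label{eq:sigma}
 \sigma_g(r)\le g\,r^{1/g},\qquad\text{and}\qquad
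 \sigma_g(r)=\lfloor\log r\rfloor\quad\text{if }r\le2^g.
\end{equation}
The inequality follows from $\binom tg\ge(t/g)^g$ for $t\ge g$. The equality
holds because the sum is $2^t$ for $t\le g$ and exceeds $2^g$ for $t>g$.

\begin{theorem}\label{thm:RS}
Given $1\le g\le n$, a deterministic algorithm running in time $n^{O(g)}$
constructs a field of size $p^{n^{O(g)}}$ and distinct elements
$\alpha_1,\dots,\alpha_n$ of it with the following property. For all $1\le k<n$
and all $L\ge2$, the code $\RS_k(\alpha)$ is average-radius $(\rho,L)$
list-decodable with
\[
 \rho n=\frac{L}{L+1}\Bigl(n-k+1-\sigma_g(\min\{L,n\})\Bigr).
\]
\end{theorem}

With $g=\lceil\log n\rceil$, the loss against the generalized Singleton bound
is less than $\log\min\{L,n\}$ errors.

\begin{corollary}\label{cor:gap}
In time $n^{O(\log n)}$ one can construct $\alpha$ such that every
$\RS_k(\alpha)$, $1\le k<n$, is average-radius
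$(1-R-\eta,\lceil2/\eta\rceil)$ list-decodable for all
$\eta\in[2\log n/n,1]$. For fixed $\delta>0$ and large $n$, polynomial time
suffices to cover all $\eta\in[n^{-1+\delta},1]$.
\end{corollary}

Taking $\eta=\varepsilon/2$ and $k=\lfloor\varepsilon n/2\rfloor$ gives radius
$1-\varepsilon$, list size $O(1/\varepsilon)$ and the optimal rate
$\Theta(\varepsilon)$ for every $\varepsilon\ge4\log n/n$. This removes the
logarithmic loss of rate in \cite[Theorem~1.1]{CGG26} even when $\varepsilon$
tends to zero with $n$.

Our second result is exact. It is closely tied to the following notion.

\begin{definition}[\cite{BGM22}]
An $[n,k]$ code is \emph{MDS$(\ell)$} if, for any $\ell$ sets of columns of its
generator matrix, the intersection of their spans has the same dimension as it
has for a $k\times n$ matrix of indeterminates.
\end{definition}

By \cite{BGM24}, a linear code attains the generalized Singleton bound at every
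$1\le L<\ell$ if and only if its dual is MDS$(\ell)$.

\begin{theorem}\label{thm:exact}
Given $1\le k<n$ and $2\le\ell\le n$, a deterministic algorithm running in time
$n^{O(\log^5\ell)}$ constructs an $[n,k]$ code $C$, over a field of size
$p^{n^{O(\log^5\ell)}}$, with the following properties.
\begin{enumerate}
\item $C$ attains the generalized Singleton bound at every $1\le L<\ell$.
Equivalently, $C^\perp$ is MDS$(\ell)$.
\item If $\ell=n$, then $C$ attains the bound at every $L\ge1$, and $C^\perp$
is MDS of every order.
\item If $k>2\lfloor\log\ell\rfloor$, then $C$ contains an RS code of dimension
$k-2\lfloor\log\ell\rfloor$.
\end{enumerate}
\end{theorem}

Thus quasipolynomial time, which \cite[Theorem~1.3]{CGG26} achieves for order
three, is enough for all orders. The tensor product of an MDS$(\ell)$ code with
the parity-check code of length $\ell$ is maximally recoverable \cite{BGM22}.
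So we also obtain, in quasipolynomial time, maximally recoverable tensor codes
with one parity check per column and any number of rows.

\paragraph*{What is not proved}
The code in Theorem~\ref{thm:exact} need not be an RS code. We do not know how
to attain the bound exactly at all list sizes with an RS code in
quasipolynomial time, or with any code in polynomial time.
Theorem~\ref{thm:RS} is exact only for $L\le3$. (With $g=2$ and duality, that
case gives MDS$(4)$ RS codes in polynomial time.) Our results are
combinatorial. For a fixed gap, \cite{AGG26,YZ26} use far smaller fields and
also have efficient decoders.

\subsection{Proof Idea}

Our evaluation points are $\alpha_i=b_i+z^{w_i}$. Here the $b_i$ are distinct
constants, $z$ is an indeterminate that is specialized at the end, and the
exponents satisfy no short linear relation.

\begin{definition}\label{def:indep}
Positive integers $w_1,\dots,w_N$ are \emph{$g$-independent} if
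$\max_iw_i<2\min_iw_i$ and $\sum_ic_iw_i\ne0$ for every nonzero integer vector
$c$ that has at most $2g$ nonzero entries, each of absolute value at most
$4n^3$.
\end{definition}

A list of messages is then a set of polynomials in $X$ and $z$, and we study
the module that they generate over $\F[X]$. Both main theorems rest on the
following bound for the zeros of such a module.

\begin{theorem}\label{thm:module}
Let $b_1,\dots,b_n$ be distinct elements of a field $\F$. Let $w_1,\dots,w_n$
be $g$-independent with maximum $W$, and put $\alpha_i=b_i+z^{w_i}$. Let
$M\subseteq\F[X,z]$ be an $\F[X]$-module of rank $r\ge1$, generated by
polynomials of degree at most $d$ in $X$ and at most $n^3W$ in $z$. Let
$M_i=\{f\in M: f(\alpha_i,z)=0\}$. Then
\[
 \sum_{i=1}^n\rank M_i\le rd+(r-1)\,\sigma_g(r).
\]
\end{theorem}

The nonzero elements of $M$ have exactly $r$ different orders in $z$. Each unit
of $\rank M_i$ is charged either to a zero of a determinant of degree at most
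$rd$, or to a congruence modulo $w_i$ between two of these orders. Independence
of the exponents makes such congruences rare.

Theorem~\ref{thm:module} plays the role of the subspace design inequality of
\cite{GK16}, and we pass from it to list decoding by the partition argument of
Chen and Zhang \cite{CZ25}. Viewing an RS code as a design over a subfield is
the approach of \cite{AGG26}. Modules over $\F[X]$ are used there and in
\cite{YZ26}.

For Theorem~\ref{thm:exact} we repeatedly double the number of codewords that
the code handles exactly. This schedule resembles the doubling of cycle lengths
in \cite{FGT16,GT20}, but we do not isolate a monomial. Each agreement pattern
gives a square matrix that must be made nonsingular. If all patterns of half
the size are already handled, then kernel and cokernel vectors are both spread
over more than half of the pattern, so they interact. By multiplying one with
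the other, we show that a first-order perturbation of $O(\log\ell)$ rows
removes a $1/O(\log^2\ell)$ fraction of the kernel. This step can be seen as a
quantitative relative of Lov\'asz's theorem on Dilworth truncation
\cite{Lov77}. Raising the rank by successive perturbations is familiar from
matrix completion \cite{Gee99}. Here one fixed perturbation must serve all
patterns, and $g$-independent exponents provide it.

\section{Preliminaries and Notation}

We write $(x)_+=\max\{x,0\}$. For a polynomial $f$, the order $\ord_zf$ is the
least exponent of $z$ that occurs in $f$, and $\ord_z0=\infty$.

\paragraph*{Set systems}
A \emph{system} is a family $T=(T_v)_{v\in V}$ of subsets of $[n]$. Its
\emph{size} is $|V|\ge1$. Put $e_i=\{v:i\in T_v\}$. For $S\subseteq V$, let
$T|_S=(T_v)_{v\in S}$, let $T_S=\bigcup_{v\in S}T_v$, and let
\[
 \wt(S)=\sum_{v\in S}|T_v|-|T_S|=\sum_{i=1}^n(|e_i\cap S|-1)_+ .
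\]
The first expression shows that $\wt$ is supermodular. For a partition $\cP$ of
$V$, the \emph{contraction} $T/\cP$ is the system $(T_P)_{P\in\cP}$. For
$\cS\subseteq\cP$ we have
\begin{equation}\label{eq:contract}
 \wt_{T/\cP}(\cS)=\wt\Bigl(\bigcup_{P\in\cS}P\Bigr)-\sum_{P\in\cS}\wt(P).
\end{equation}
Let $\kappa$ be a positive integer. We call $T$
\begin{itemize}
\item \emph{$\kappa$-sparse} if $\wt(S)\le\kappa(|S|-1)$ for all nonempty
$S\subseteq V$;
\item \emph{$\kappa$-tight} if it is $\kappa$-sparse and
$\wt(V)=\kappa(|V|-1)$;
\item \emph{$\kappa$-connected} if $\wt_{T/\cP}(\cP)\ge\kappa(|\cP|-1)$ for all
partitions $\cP$ of $V$.
\end{itemize}
The last notion is the weak partition connectivity used in
\cite{GLSTW24,AGL24}. By \eqref{eq:contract}, a $\kappa$-tight system is
$\kappa$-connected. The next lemma collects standard facts.

\begin{lemma}\label{lem:systems}
Let $T=(T_v)_{v\in V}$ be a system.
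\begin{enumerate}
\item[(i)] If $|V|\ge2$ and $\wt(V)\ge\kappa(|V|-1)$, then there are
$S\subseteq V$ with $2\le|S|\le n$ and sets $T'_v\subseteq T_v$ such that
$(T'_v)_{v\in S}$ is $\kappa$-tight.
\item[(ii)] There is a partition $\cP$ of $V$ such that $T/\cP$ is
$\kappa$-sparse and $T|_P$ is $\kappa$-connected for all $P\in\cP$.
\item[(iii)] If $T$ is $\kappa$-sparse and $\kappa\le n$, then there are sets
$T'_v\supseteq T_v$ such that $(T'_v)_{v\in V}$ is $\kappa$-tight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $S$ minimal subject to $|S|\ge2$ and $\wt(S)\ge\kappa(|S|-1)$. Suppose
that $|S|\ge3$. Then $\wt(S\setminus\{v\})\le\kappa(|S|-2)-1$ for each
$v\in S$, so $|T_v|\ge\wt(S)-\wt(S\setminus\{v\})\ge\kappa+1$. Hence
\[
 (\kappa+1)(|S|-1)-n\le\wt(S\setminus\{v\})\le\kappa(|S|-2)-1,
\]
which gives $|S|\le n-\kappa$. So $|S|\le n$ in all cases. Deleting an element
from one of the sets lowers each weight by zero or one. Delete elements until
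$\wt(S)=\kappa(|S|-1)$. The result is sparse by the minimality of $S$.

(ii) Choose $\cP$ to maximize $\sum_{P\in\cP}(\wt(P)+\kappa)$. Merging parts
does not increase this sum, so $T/\cP$ is sparse by \eqref{eq:contract}.
Splitting a part $P$ does not increase it either, so $T|_P$ is connected.

(iii) Enlarge the sets as far as sparsity allows. Call a nonempty set $S$
\emph{saturated} if $\wt(S)=\kappa(|S|-1)$. Singletons are saturated. By
supermodularity, so is the union of two intersecting saturated sets. The
maximal saturated sets therefore partition $V$.

Let $P$ be one of them and let $v\in P$. If $i\notin T_P$, then adding $i$ to
$T_v$ raises only the weights of sets that contain $v$ and are not contained in
$P$. Such sets are not saturated, so sparsity would be preserved. Thus
$T_P=[n]$. Two different parts $P,P'$ would now satisfy
$\wt(P\cup P')=\wt(P)+\wt(P')+n\ge\kappa(|P\cup P'|-1)$, contrary to their
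maximality. So $V$ is saturated.
\end{proof}

\paragraph*{Kernels and cokernels}
Let $G$ be a $k\times n$ matrix over a field $\E$, with $k<n$, and let $T$ be a
system. Vectors are rows. Let $X_T$ be the space of tuples $x=(x_v)_{v\in V}$
of vectors in $\E^k$, modulo constant tuples. Let
\[
 H_T=\Bigl\{(h_v)_{v\in V}: h_v\in\E^n,\ \supp h_v\subseteq T_v,\
 \sum_vh_v=0\Bigr\}.
\]
These spaces have dimensions $k(|V|-1)$ and $\wt(V)$. The bilinear form
\begin{equation}\label{eq:form}
 \langle h,x\rangle_G=\sum_{v\in V}x_vGh_v^{\mathsf T}
\end{equation}
is well defined on $H_T\times X_T$. Its two null spaces are
\begin{align*}
 \cK(G,T)&=\{x\in X_T: x_uG\text{ and }x_vG\text{ agree on }T_u\cap T_v
 \text{ for all }u,v\},\\
 \cK^*(G,T)&=\{h\in H_T: Gh_v^{\mathsf T}=0\text{ for all }v\}.
\end{align*}
If $T$ is $k$-tight, they have the same dimension.

Fix bases of $H_T$ and $X_T$ over the prime field. The matrix of
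\eqref{eq:form} then has entries that are linear in the entries of $G$. Each of
the conditions $\cK(G,T)=0$ and $\cK^*(G,T)=0$ says that some minor of a
prescribed order is nonzero. So these conditions are unaffected by field
extension. Moreover, if $G$ has polynomial entries and one of the conditions
holds for a specialization of $G$, then it holds for $G$.

\begin{definition}
The matrix $G$ is \emph{$\ell$-good} if $\cK(G,T)=0$ for every $k$-tight system
$T$ of size at most $\ell$.
\end{definition}

Every matrix is $1$-good. A $2$-good matrix generates an $[n,k]$ MDS code, as
one sees by taking $T_1=T_2$ of size $k$. The following lemma is a version of
the equivalences in \cite{BGM24}.

\begin{lemma}\label{lem:good}
Let $G$ be $\ell$-good and let $T$ have size at most $\ell$.
\begin{enumerate}
\item[(i)] If $|V|\ge2$ and $\wt(V)\ge k(|V|-1)$, then no element of $\cK(G,T)$
has pairwise distinct components.
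\item[(ii)] If $T$ is $k$-sparse, then $\cK^*(G,T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), such an element would restrict to a nonzero element of $\cK(G,T')$,
where $T'$ is given by Lemma~\ref{lem:systems}(i). In (ii), take $T'$ from
Lemma~\ref{lem:systems}(iii). Then $\cK^*(G,T)\subseteq\cK^*(G,T')$, and
$\dim\cK^*(G,T')=\dim\cK(G,T')=0$.
\end{proof}

\begin{lemma}\label{lem:list}
Suppose that $\cK(G,T)=0$ for every $\kappa$-tight system $T$ of size at most
$\min\{L+1,n\}$. Then the row space of $G$ is average-radius
$(\frac L{L+1}(1-\frac\kappa n),L)$ list-decodable.
\end{lemma}

\begin{proof}
Suppose that $L+1$ distinct codewords $x_vG$ have total distance at most
$L(n-\kappa)$ from some word. Let $T_v$ be the set where $x_vG$ agrees with
that word. Then $\sum_v|T_v|\ge n+L\kappa$, so $\wt(V)\ge L\kappa$. Take $T'$
from Lemma~\ref{lem:systems}(i). The tuple $x$ restricts to a nonzero element
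of $\cK(G,T')$, a contradiction.
\end{proof}

\paragraph*{Finite fields}
From now on $q$ is the least power of $p$ with $q\ge n$. For fixed $p$, an
irreducible polynomial of any given degree $D$ over $\F_q$ can be found
deterministically in time polynomial in $D$ and $\log q$ \cite{Sho90}. Its root
is not a zero of any nonzero polynomial over $\F_q$ of degree less than $D$.

\subsection{Independent Exponents}

The following construction is the usual one from Vandermonde parity checks.

\begin{lemma}\label{lem:weights}
For all $N,g\ge1$ there are $g$-independent integers
$w_1,\dots,w_N\le(gnN)^{O(g)}$, computable in time polynomial in $N$, $g$ and
$\log n$.
\end{lemma}

\begin{proof}
Choose a prime $\pi\in(N,2N]$, put $\Lambda=8gn^3\pi$, and let
\[
 w_i=\sum_{j=0}^{2g-1}(i^j\bmod\pi)\,\Lambda^{2g-1-j}.
\]
Then $\Lambda^{2g-1}\le w_i<2\Lambda^{2g-1}$. Suppose that $\sum_ic_iw_i=0$ for
a vector $c$ as in Definition~\ref{def:indep}. We may assume that its entries
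have greatest common divisor one. Each digit sum $\sum_ic_i(i^j\bmod\pi)$ has
absolute value less than $\Lambda$, so all of these sums vanish. Thus
$\sum_ic_ii^j\equiv0\pmod\pi$ for $0\le j<2g$. Since $c$ has at most $2g$
nonzero entries, the Vandermonde determinant shows that $\pi$ divides all of
them. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:colors}
Let $w_1,\dots,w_N$ be $g$-independent. Consider a multigraph with $r\ge1$
vertices, with integer labels on the vertices and colors from $[N]$ on the
edges. Suppose that along each edge of color $i$ the label changes by $cw_i$
for some integer $c$ with $0<|c|\le2n^3$. Then some vertex meets at most
$\sigma_g(r)$ colors.
\end{lemma}

\begin{proof}
Suppose that every vertex meets at least $t$ colors, and fix a starting vertex.
For $0\le j\le\min\{g,t\}$, walks from this vertex realize at least
$t(t-1)\cdots(t-j+1)$ sequences of $j$ distinct colors. So they realize at
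least $\binom tj$ sets of $j$ colors. Choose one such walk for each set.

Two of the chosen walks cannot end at the same label. Otherwise, subtracting
their label changes would give a relation forbidden by
Definition~\ref{def:indep}. The relation is nontrivial because some color
occurs in only one of the two walks. Therefore $\sum_{j\le g}\binom tj\le r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:module}}

Let $A=\{\ord_zf:0\ne f\in M\}$. This is a set of integers in $[0,n^3W]$. For
$a\in A$, the coefficients of $z^a$ in the elements of $M$ of order at least
$a$ form a nonzero ideal of $\F[X]$. Let $c_a(X)$ generate this ideal, and
choose $u_a\in M$ with
\[
 u_a=c_a(X)z^a+\text{higher powers of }z.
\]
The $u_a$ are linearly independent over $\F[X]$. They generate $M$, by repeated
elimination of the lowest term. Hence $|A|=r$.

The coefficients of the powers $z^{a'}$, $a'\in A$, in the $u_a$ form a
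triangular matrix with determinant $\prod_ac_a$. Now choose $r$ independent
polynomials among the given generators. Their matrix of coefficients at the
same powers is the product of a nonsingular matrix over $\F[X]$ with this
triangular matrix. Its determinant has degree at most $rd$, so
$\sum_a\deg c_a\le rd$. Put $Z_i=\{a\in A:c_a(b_i)=0\}$. Since the $b_i$ are
distinct,
\begin{equation}\label{eq:zeros}
 \sum_{i=1}^n|Z_i|\le rd.
\end{equation}

Fix $i$, and let $\gamma_i(A)$ be the number of residue classes modulo $w_i$
that meet $A$. Substituting $X=\alpha_i$ identifies $\F[X]$ with $\F[z^{w_i}]$.
It maps $M$ onto an $\F[z^{w_i}]$-submodule of $\F[z]$ of rank $r-\rank M_i$.
If $a\notin Z_i$, then the image of $u_a$ has order exactly $a$. Every nonzero
element of $\F[z^{w_i}]$ has order divisible by $w_i$, so polynomials whose
orders are pairwise incongruent modulo $w_i$ are independent over this ring. It
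follows that $r-\rank M_i\ge\gamma_i(A)-|Z_i|$, that is,
\begin{equation}\label{eq:local}
 \rank M_i\le|Z_i|+\bigl(|A|-\gamma_i(A)\bigr).
\end{equation}

Join two distinct elements of $A$ by an edge of color $i$ whenever they are
congruent modulo $w_i$. They differ by at most $n^3W<2n^3w_i$. So
Lemma~\ref{lem:colors} applies to this multigraph and to its induced subgraphs.
Delete vertices one at a time until a single vertex is left, always choosing
one that meets at most $\sigma_g(r)$ colors. A deletion lowers
$|A|-\gamma_i(A)$ by one if the vertex meets color $i$, and otherwise leaves it
unchanged. At the end all these quantities are zero. Thus, for the original
set $A$,
\[
 \sum_{i=1}^n\bigl(|A|-\gamma_i(A)\bigr)\le(r-1)\,\sigma_g(r).
\]
Together with \eqref{eq:zeros} and \eqref{eq:local}, this proves the theorem.
\qed

\section{Proof of Theorem~\ref{thm:RS}}\label{sec:RS}

Fix distinct $b_1,\dots,b_n\in\F_q$. Take $g$-independent $w_1,\dots,w_n$ from
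Lemma~\ref{lem:weights}, with maximum $W$, and put $\alpha_i=b_i+z^{w_i}$. Let
$\Van_k$ be the $k\times n$ matrix over $\F_q(z)$ whose $(j,i)$ entry is
$\alpha_i^{j-1}$. Part (ii) of the next lemma is needed only in
Section~\ref{sec:exact}.

\begin{lemma}\label{lem:slack}
Let $1\le k<n$, $L\ge2$ and $\sigma=\sigma_g(L)$. Let $T$ be a system of size
at most $\min\{L+1,n\}$.
\begin{enumerate}
\item[(i)] If $T$ is $\kappa$-connected and $k\le\kappa+1-\sigma$, then
$\cK(\Van_k,T)=0$.
\item[(ii)] If $T$ is $\kappa$-sparse and $k\ge\kappa-1+\sigma$, then
$\cK^*(\Van_k,T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts involve a homogeneous linear system in fewer than $n^2$ unknowns,
whose coefficients are polynomials in $z$ of degree at most $nW$. If such a
system has a nonzero solution, then by Cramer's rule it has a nonzero solution
in polynomials of degree at most $n^3W$. Also, for $1\le r\le L$ we have
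$(r-1)\sigma_g(r)<r\sigma$, because $\sigma\ge1$.

(i) Suppose that the kernel is nonzero, and fix $v_0\in V$. We obtain
polynomials $f_v\in\F_q[X,z]$, not all zero, such that $f_{v_0}=0$ and
$f_u(\alpha_i,z)=f_v(\alpha_i,z)$ whenever $u,v\in e_i$. They have degree at
most $k-1$ in $X$ and at most $n^3W$ in $z$. Let $M$ be the $\F_q[X]$-module
that they generate. Its rank $r$ satisfies $1\le r\le L$.

Choose $f_{v_1},\dots,f_{v_r}$ independent over $\F_q(X)$, and let $U_j$ be the
$\F_q(X)$-span of the first $j$ of them. Let $\cP$ be the partition of $V$ into
the $r+1$ nonempty parts
\[
 P_0=\{v:f_v=0\},\qquad P_j=\{v:f_v\in U_j\setminus U_{j-1}\}\quad(1\le j\le r).
\]
Suppose that $e_i$ meets $m\ge1$ parts. Pick one index of $e_i$ in each of
them, and subtract the polynomial of the lowest part from the other
polynomials. This gives $m-1$ independent elements of $M_i$. Summing over $i$
and applying Theorem~\ref{thm:module}, we get
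\[
 \kappa r\le\wt_{T/\cP}(\cP)\le\sum_i\rank M_i<r(k-1+\sigma)\le\kappa r,
\]
a contradiction.

(ii) The dual of $\RS_k(\alpha)$ is $\RS_{n-k}(\alpha)$ with its coordinates
multiplied by nonzero scalars. So a nonzero element of $\cK^*(\Van_k,T)$ yields
polynomials $f_v\in\F_q[X,z]$, not all zero, such that $\sum_vf_v=0$ and
$f_v(\alpha_i,z)=0$ for $i\notin T_v$. They have degree at most $n-k-1$ in $X$,
and we may take them to have degree at most $n^3W$ in $z$.

The nonzero $f_v$ are dependent over $\F_q(X)$. Let $S$ index a minimal
dependent subfamily of them, and write $|S|=r+1$. Then $1\le r\le L$, and the
module $M$ generated by this subfamily has rank $r$. Any $r$ members of the
subfamily are independent, and $f_v\in M_i$ for $v\in S\setminus e_i$. Hence
\[
 \rank M_i\ge\min\{r,|S\setminus e_i|\}=r-(|e_i\cap S|-1)_+.
\]
Sparsity and Theorem~\ref{thm:module} now give
\[
 r(n-\kappa)\le rn-\wt(S)\le\sum_i\rank M_i<r(n-k-1+\sigma)\le r(n-\kappa),
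\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
Construct an element $\beta$ of degree $n^3W+1=n^{O(g)}$ over $\F_q$, and
output the points $b_i+\beta^{w_i}$. This takes time $n^{O(g)}$. The points are
distinct, because each $\alpha_i-\alpha_j$ with $i\ne j$ is a nonzero
polynomial of degree at most $W$.

Given $k$ and $L$, put $\kappa=k-1+\sigma_g(\min\{L,n\})$. Let $T$ be a
$\kappa$-tight system of size at most $\min\{L+1,n\}$.
Lemma~\ref{lem:slack}(i), applied with $\min\{L,n\}$ in place of $L$, gives
$\cK(\Van_k,T)=0$. This is witnessed by a nonzero minor of degree at most
$n^3W$ in $z$, which stays nonzero at $z=\beta$. Lemma~\ref{lem:list} completes
the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The radius in Theorem~\ref{thm:RS} is at least $1-R-\frac1{L+1}-\sigma_g(n)/n$.
With $L=\lceil2/\eta\rceil$, it is enough to have $\sigma_g(n)\le\eta n/2$. By
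\eqref{eq:sigma}, we can take $g=\lceil\log n\rceil$ for the first statement
and $g=\lceil2/\delta\rceil$ for the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We first show that independent exponents preserve a good part of the rank of
any family of bilinear forms. We then apply this to the forms that describe a
perturbation of the generator matrix.

\paragraph*{Covers of bilinear forms}
Let $B_1,\dots,B_N$ be bilinear forms on $U\times U'$, where $U$ and $U'$ are
finite-dimensional spaces over a field $\E$. A \emph{cover} is a pair of
subspaces $U_0\subseteq U$ and $U_0'\subseteq U'$ such that all the $B_j$
vanish on $U_0\times U_0'$. Its \emph{cost} is $\codim U_0+\codim U_0'$. The
least cost is the noncommutative rank of the family \cite{FR04}, although we
do not use this fact. Step~2 below is the combinatorial relaxation argument of
Murota \cite{Mur95} and Hirai \cite{Hir19}.

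\begin{lemma}\label{lem:rank}
Let $g\ge2$, let $w_1,\dots,w_N$ be $g$-independent, and suppose that
$\dim U+\dim U'\le2^g$. If $B(y)=\sum_jy^{w_j}B_j$ has rank $b$ over $\E(y)$,
then there is a cover of cost at most $6gb$.
\end{lemma}

\begin{proof}
Let $\nu$ be the least cost of a cover. Then $\nu\le\min\{\dim U,\dim U'\}$,
and we may assume that $\nu>0$.

\emph{Step 1: reduction to $\dim U=\dim U'=\nu$.}
Let $(U_0,U_0')$ and $(U_1,U_1')$ be covers of cost $\nu$. Then
$(U_0\cap U_1,U_0'+U_1')$ and $(U_0+U_1,U_0'\cap U_1')$ are covers whose costs
add up to $2\nu$, so both have cost $\nu$. Hence the covers of cost $\nu$ have
a smallest first component $U_{\min}$.

If $\dim U>\nu$, then $U_{\min}\ne0$. Restrict the forms to a hyperplane of $U$
that does not contain $U_{\min}$. A cover of cost less than $\nu$ for the
restricted forms would be a cover of cost at most $\nu$ for the original forms,
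with a first component that does not contain $U_{\min}$. This is impossible. So
the least cost is still $\nu$, and the rank of $B(y)$ has not increased. Repeat
this on both sides.

\emph{Step 2: a matrix of lowest coefficients.}
Consider bases $(u_a)$ of $U$ and $(u'_c)$ of $U'$, together with integers
$P_a$ and $Q_c$, such that
\begin{equation}\label{eq:potential}
 \ord_yB(y)(u_a,u'_c)\ge P_a+Q_c\qquad\text{for all }a,c.
\end{equation}
For instance, all the integers may be zero. The $w_j$ are distinct, so an entry
of $B(y)$ is zero only if it is zero in every $B_j$. No cover has cost less
than $\nu$, so by K\H{o}nig's theorem the nonzero entries contain a perfect
matching. Hence $\sum_aP_a+\sum_cQ_c\le\nu\max_jw_j$. Choose the bases and the
integers to maximize this sum.

Let $\overline B$ be the value at $y=0$ of the polynomial matrix with entries
$y^{-P_a-Q_c}B(y)(u_a,u'_c)$. Then $\rank\overline B\le b$. Group the rows into
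\emph{blocks} according to the value of $P_a$, and the columns according to the
value of $Q_c$.

Suppose that we choose a subspace of the span of each block. Let $U_0$ and
$U_0'$ be the direct sums of these subspaces on the two sides. We claim that
\begin{equation}\label{eq:graded}
 \overline B(U_0,U_0')=0\quad\Longrightarrow\quad
 \codim U_0+\codim U_0'\ge\nu.
\end{equation}
To see this, change bases within the blocks so that $U_0$ and $U_0'$ are spanned
by basis vectors. This preserves \eqref{eq:potential}. Add one to $P_a$
whenever $u_a\in U_0$, and subtract one from $Q_c$ whenever $u'_c\notin U_0'$.
Since $\overline B(U_0,U_0')=0$, condition \eqref{eq:potential} still holds.
The sum has changed by $\nu-\codim U_0-\codim U_0'$, so \eqref{eq:graded}
follows from maximality.

\emph{Step 3: a block triangular submatrix.}
Join a row block to a column block if the corresponding submatrix of
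$\overline B$ is nonzero. Their values $P$ and $Q$ then satisfy $P+Q=w_j$ for
some $j$, and we give the edge the color $j$. Label the row blocks by $P$ and
the column blocks by $-Q$. The edges at any vertex have distinct colors, and
there are at most $2^g$ vertices. By Lemma~\ref{lem:colors} and
\eqref{eq:sigma}, every nonempty induced subgraph has a vertex of degree at
most $g$. So we can order the blocks in such a way that each has at most $g$
later neighbors.

For a row block $I$, let $\overline B_I$ be the submatrix whose rows are those
of $I$ and whose columns are those of the earlier neighbors of $I$. Define
$\overline B_J$ for a column block $J$ symmetrically. Apply \eqref{eq:graded}
to the left kernels of the $\overline B_I$ and the right kernels of the
$\overline B_J$. Its hypothesis holds, because the submatrix of an edge is
annihilated by the subspace chosen at its later end. Therefore
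\begin{equation}\label{eq:stars}
 \nu\le\sum_I\rank\overline B_I+\sum_J\rank\overline B_J.
\end{equation}

Select each row block independently with probability $1/g$. For a selected
block $I$, obtain $\overline B'_I$ from $\overline B_I$ by keeping only the
column blocks that have no selected later neighbor other than $I$. The matrices
$\overline B'_I$ use disjoint rows and disjoint columns. Suppose that a
selected block $I'\ne I$ is adjacent to a column block $J$ of $\overline B'_I$.
Then $I'$ precedes $J$, and $J$ precedes $I$. So the $\overline B'_I$ are the
diagonal blocks of a block triangular submatrix of $\overline B$, and their
ranks add up to at most $b$.

Given that $I$ is selected, each column of a fixed column basis of
$\overline B_I$ is kept with probability at least $(1-1/g)^{g-1}\ge1/3$. Taking
expectations gives $\sum_I\rank\overline B_I\le3gb$. The same bound holds for
the column blocks, so \eqref{eq:stars} gives $\nu\le6gb$.
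\end{proof}

\paragraph*{Perturbing the last rows}
Fix $k$ and $\ell$ as in Theorem~\ref{thm:exact}, and put
\[
 \sigma=\lfloor\log\ell\rfloor,\qquad t=\min\{k,2\sigma\},\qquad
 \kappa=k-\sigma,\qquad g=\lceil\log(2t\ell)\rceil.
\]
Then $2\le g=O(\log\ell)$ and $\sigma_g(\ell)=\sigma$. We use $\kappa$ only
when $t<k$. In that case $k-t=\kappa-\sigma\ge1$.

Let $\Van_k$ be the matrix of Section~\ref{sec:RS} for this $g$. Call a matrix
$G$ \emph{admissible} if
\begin{itemize}
\item its entries are polynomials over $\F_q$ in $z$ and some further
indeterminates;
\item it becomes $\Van_k$ when the further indeterminates are set to zero;
\item its first $k-t$ rows are those of $\Van_k$.
\end{itemize}
We regard $G$ as a matrix over the field $\E$ of rational functions in these
indeterminates.

For $x_v\in\E^k$, let $\widehat x_v\in\E^t$ consist of its last $t$
coordinates. The effect on \eqref{eq:form} of changing one entry in the last
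$t$ rows is given by the forms
\[
 B_{j,i}(h,x)=\sum_{v\in V}\widehat x_v(j)\,h_v(i),\qquad(j,i)\in[t]\times[n].
\]

\begin{lemma}\label{lem:cover}
Let $G$ be admissible and $\lambda$-good, and let $T$ be a $k$-tight system of
size at most $\min\{2\lambda,\ell\}$. Write $\cK=\cK(G,T)$ and
$\cK^*=\cK^*(G,T)$, and let $c$ be their common dimension. Then $c\le t\ell$,
and every cover of the forms $B_{j,i}$ on $\cK^*\times\cK$ has cost at least
$c/t$.
\end{lemma}

\begin{proof}
Call a nonempty set $S\subseteq V$ \emph{rigid} if every $x\in\cK$ for which
$\widehat x_v$ is constant on $S$ is itself constant on $S$. If $t=k$, then
every nonempty set is rigid.

If $t<k$, then $S$ is rigid whenever $T|_S$ is $\kappa$-connected. Indeed,
after subtracting a constant tuple we may assume that $\widehat x_v=0$ on $S$.
The first $k-t$ coordinates then give an element of $\cK(\Van_{k-t},T|_S)$, and
this space is zero by Lemma~\ref{lem:slack}(i) with $L=\ell$.

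In particular $V$ is rigid in both cases, since $T$ is $k$-connected. Hence
$c\le t(|V|-1)\le t\ell$.

\emph{Step 1: a nonzero $x\in\cK$ takes more than $\lambda$ distinct values.}
Let $\cP$ be the partition of $V$ into the level sets of $x$. Then $|\cP|\ge2$,
and $x$ induces an element of $\cK(G,T/\cP)$ with pairwise distinct components.
Since $T$ is $k$-connected, Lemma~\ref{lem:good}(i) gives $|\cP|>\lambda$.

\emph{Step 2: for a nonzero $h\in\cK^*$, the set $S(h)=\{v:h_v\ne0\}$ is rigid
and has more than $\lambda$ elements.}
Write $S=S(h)$. The system $T|_S$ is $k$-sparse and $\cK^*(G,T|_S)\ne0$, so
$|S|>\lambda$ by Lemma~\ref{lem:good}(ii).

For rigidity we may assume that $t<k$. Apply Lemma~\ref{lem:systems}(ii) to
$T|_S$, with parameter $\kappa$, to get a partition $\cP$ of $S$. The sums
$\sum_{v\in P}h_v$, for $P\in\cP$, form an element of $\cK^*(G,(T|_S)/\cP)$.
The contraction is $\kappa$-sparse and $G$ specializes to $\Van_k$, so this
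space is zero by Lemma~\ref{lem:slack}(ii). Thus $h$ restricts to a nonzero
element of $\cK^*(G,T|_P)$ for every part $P$. By Lemma~\ref{lem:good}(ii)
again, every part has more than $\lambda$ elements. As $|S|\le2\lambda$, there
is only one part. So $T|_S$ is $\kappa$-connected, and $S$ is rigid.

\emph{Step 3: multiplying a cokernel vector by kernel vectors.}
Let $(\cK_0^*,\cK_0)$ be a cover. If $\cK_0^*=0$, then its cost is at least
$c$. Otherwise, choose a nonzero $h\in\cK_0^*$ for which $S=S(h)$ is minimal.
Let $\cA\subseteq\E^S$ be spanned by the constant functions and the functions
$v\mapsto\widehat x_v(j)$, for $x\in\cK_0$ and $j\in[t]$. Let $\overline\cA$ be
the quotient of $\cA$ by the constants.

For $\varphi\in\cA$, let $\varphi h$ be the tuple with components
$\varphi(v)h_v$ on $S$ and zero elsewhere. These components sum to zero,
because $\sum_vh_v=0$ and $B_{j,i}(h,x)=0$ for all $x\in\cK_0$ and all $j,i$.
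Hence $\varphi h\in\cK^*$. Suppose that $\varphi h\in\cK_0^*$, and pick
$v\in S$. Then $(\varphi-\varphi(v))h$ lies in $\cK_0^*$ and has smaller
support than $h$. So it is zero, and $\varphi$ is constant. This proves
\[
 \dim\overline\cA\le\codim\cK_0^*.
\]

The last $t$ coordinates define a linear map $\cK_0\to\overline\cA^{\,t}$.
Since $S$ is rigid, an element of its kernel is constant on $S$. Such an
element takes at most $1+|V|-|S|\le\lambda$ values, so it is zero by Step~1.
The map is therefore injective, and
\[
 c=\dim\cK_0+\codim\cK_0\le t\codim\cK_0^*+\codim\cK_0
 \le t\,(\codim\cK_0^*+\codim\cK_0).\qedhere
\]
\end{proof}

Take $g$-independent integers $w'_{j,i}$, for $(j,i)\in[t]\times[n]$, from
Lemma~\ref{lem:weights}. Let $\Xi(y)$ be the $k\times n$ matrix whose first
$k-t$ rows are zero and whose $(k-t+j,i)$ entry is $y^{w'_{j,i}}$.

\begin{lemma}\label{lem:round}
In the setting of Lemma~\ref{lem:cover}, let $G'=G+\xi\,\Xi(y)$, where $\xi$
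and $y$ are new indeterminates. Then $G'$ is admissible and $\lambda$-good, and
\[
 \dim\cK(G',T)\le\Bigl(1-\frac1{6gt}\Bigr)c.
\]
\end{lemma}

\begin{proof}
The matrix $G'$ has the same first $k-t$ rows as $G$ and becomes $G$ at
$\xi=0$. So it is admissible and $\lambda$-good.

The restriction of $\langle\cdot,\cdot\rangle_{\Xi(y)}$ to $\cK^*\times\cK$ is
$\sum_{j,i}y^{w'_{j,i}}B_{j,i}$. Let $b$ be its rank. Since
$2c\le2t\ell\le2^g$, Lemmas~\ref{lem:rank} and~\ref{lem:cover} give
$b\ge c/(6gt)$.

Choose bases over $\E$ in which $\langle\cdot,\cdot\rangle_G$ is the direct sum
of an identity matrix and the zero form on $\cK^*\times\cK$. Choose a nonzero
$b\times b$ minor $\mu(y)$ of the restricted form above. In the matrix of
\[
 \langle\cdot,\cdot\rangle_{G'}=\langle\cdot,\cdot\rangle_G
 +\xi\langle\cdot,\cdot\rangle_{\Xi(y)},
\]
take the rows and columns of the identity block together with those of $\mu$.
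The resulting minor is $\xi^b\mu(y)$ plus higher powers of $\xi$, so it is
nonzero. Hence $\dim\cK(G',T)\le c-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $G$ be admissible and $\lambda$-good. Apply Lemma~\ref{lem:round} a total
of $6g^2t$ times, with new indeterminates each time. The perturbations do not
depend on $T$. So afterwards, for every $k$-tight system of size at most
$\min\{2\lambda,\ell\}$, the kernel has dimension at most
\[
 t\ell\Bigl(1-\frac1{6gt}\Bigr)^{6g^2t}\le t\ell\,e^{-g}<1.
\]
The new matrix is therefore admissible and $\min\{2\lambda,\ell\}$-good.

Start with $\Van_k$, which is admissible and $1$-good, and double
$\lceil\log\ell\rceil$ times. With $m=6g^2t\lceil\log\ell\rceil=O(\log^4\ell)$,
we conclude that
\[
 G=\Van_k+\sum_{s=1}^m\xi_s\,\Xi(y_s)
\]
is $\ell$-good.

This property says that certain determinants of order less than $n^2$ are
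nonzero. They are polynomials over $\F_q$ in the $2m+1$ indeterminates
$z,\xi_1,y_1,\dots,\xi_m,y_m$, and their individual degrees are less than
\[
 D=1+n^2\max\bigl\{nW,\ \max_{j,i}w'_{j,i}\bigr\}=n^{O(\log\ell)}.
\]
Construct an element $\beta$ of degree $D^{2m+1}=n^{O(\log^5\ell)}$ over
$\F_q$, and replace the indeterminates by $\beta,\beta^D,\dots,\beta^{D^{2m}}$.
Distinct monomials become powers of $\beta$ with distinct exponents below
$D^{2m+1}$, so every determinant stays nonzero. We obtain an $\ell$-good matrix
over $\F_q(\beta)$ in time $n^{O(\log^5\ell)}$.

Let $C$ be its row space, which has dimension $k$ because $\ell\ge2$.
Lemma~\ref{lem:list}, applied to $k$-tight systems, shows that $C$ attains the
generalized Singleton bound at every $L$ with $\min\{L+1,n\}\le\ell$. This
covers all $L<\ell$, and it covers all $L$ when $\ell=n$. The statements about
$C^\perp$ follow from the equivalence of \cite{BGM24}. Finally, if $k>2\sigma$,
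then the first $k-2\sigma$ rows generate the RS code with the distinct
evaluation points $b_i+\beta^{w_i}$.
\end{proof}

\begin{thebibliography}{BCPZZ26}

\bibitem[AGG26]{AGG26}
O.~Alrabiah, R.~Goyal and V.~Guruswami.
Explicit Reed--Solomon subspace designs: optimal list and line decoding.
ECCC TR26-262, 2026.

\bibitem[AGL24]{AGL24}
O.~Alrabiah, V.~Guruswami and R.~Li.
Randomly punctured Reed--Solomon codes achieve list-decoding capacity over
linear-sized fields. \emph{STOC}, 2024.

\bibitem[BCPZZ26]{BCPZZ26}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang and K.~Z.~Zheng.
Algorithmic list decoding of Reed--Solomon codes up to capacity.
arXiv:2609.08005, 2026.

\bibitem[BDG24]{BDG24}
J.~Brakensiek, M.~Dhar and S.~Gopi.
Improved field size bounds for higher order MDS codes.
\emph{IEEE Trans. Inform. Theory} 70(10), 2024.

\bibitem[BGM22]{BGM22}
J.~Brakensiek, S.~Gopi and V.~Makam.
Lower bounds for maximally recoverable tensor codes and higher order MDS codes.
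\emph{IEEE Trans. Inform. Theory} 68(11), 2022.

\bibitem[BGM24]{BGM24}
J.~Brakensiek, S.~Gopi and V.~Makam.
Generic Reed--Solomon codes achieve list-decoding capacity.
\emph{SIAM J. Comput.}, 2024. arXiv:2206.05256.

\bibitem[CGG$^+$26]{CGG26}
A.~Chatterjee, S.~Ghosh, Z.~Guo, R.~Gurjar, R.~Raj and Z.~Zhang.
Deterministic constructions of Reed--Solomon codes beyond the Johnson bound.
arXiv:2610.31922, 2026.

\bibitem[CZ25]{CZ25}
Y.~Chen and Z.~Zhang.
Explicit folded Reed--Solomon and multiplicity codes achieve relaxed
generalized Singleton bounds. \emph{STOC}, 2025.

\bibitem[FGT16]{FGT16}
S.~Fenner, R.~Gurjar and T.~Thierauf.
Bipartite perfect matching is in quasi-NC. \emph{STOC}, 2016.

\bibitem[FR04]{FR04}
M.~Fortin and C.~Reutenauer.
Commutative/noncommutative rank of linear matrices and subspaces of matrices of
low rank. \emph{S\'em. Lothar. Combin.} 52, 2004.

\bibitem[Gee99]{Gee99}
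J.~F.~Geelen. Maximum rank matrix completion.
\emph{Linear Algebra Appl.} 288, 1999.

\bibitem[GK16]{GK16}
V.~Guruswami and S.~Kopparty. Explicit subspace designs.
\emph{Combinatorica} 36, 2016.

\bibitem[GLS$^+$24]{GLSTW24}
Z.~Guo, R.~Li, C.~Shangguan, I.~Tamo and M.~Wootters.
Improved list-decodability and list-recoverability of Reed--Solomon codes via
tree packings. \emph{SIAM J. Comput.} 53(2), 2024.

\bibitem[GT20]{GT20}
R.~Gurjar and T.~Thierauf. Linear matroid intersection is in quasi-NC.
\emph{Comput. Complexity} 29(2), 2020.

\bibitem[GZ23]{GZ23}
Z.~Guo and Z.~Zhang.
Randomly punctured Reed--Solomon codes achieve the list decoding capacity over
polynomial-size alphabets. \emph{FOCS}, 2023.

\bibitem[Hir19]{Hir19}
H.~Hirai.
Computing the degree of determinants via discrete convex optimization on
Euclidean buildings. \emph{SIAM J. Appl. Algebra Geom.} 3, 2019.

\bibitem[Jer26]{Jer26}
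F.~G.~Jeronimo.
Algorithmic list decoding at capacity and optimal proximity gaps for
Reed--Solomon codes. arXiv:2609.05870, 2026.

\bibitem[Lov77]{Lov77}
L.~Lov\'asz. Flats in matroids and geometric graphs.
In \emph{Combinatorial Surveys}, Academic Press, 1977.

\bibitem[Mur95]{Mur95}
K.~Murota. Computing the degree of determinants via combinatorial relaxation.
\emph{SIAM J. Comput.} 24, 1995.

\bibitem[Rot22]{Rot22}
R.~M.~Roth. Higher-order MDS codes.
\emph{IEEE Trans. Inform. Theory} 68(12), 2022.

\bibitem[Sho90]{Sho90}
V.~Shoup. New algorithms for finding irreducible polynomials over finite
fields. \emph{Math. Comp.} 54, 1990.

\bibitem[ST23]{ST23}
C.~Shangguan and I.~Tamo.
Generalized Singleton bound and list-decoding Reed--Solomon codes beyond the
Johnson radius. \emph{SIAM J. Comput.} 52(3), 2023.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu.
Explicit Reed--Solomon codes over prime fields of linear size for list decoding
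up to capacity. arXiv:2612.20746, 2026.

\end{thebibliography}
\end{document}
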